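\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\WC}{\mathcal{W}'_V/\mathcal{W}_V}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}

\begin{document}
\title[Symmetric powers and supersingular congruences]{Symmetric powers, supercongruences and supersingular $j$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milas attached a modular form of weight $2m+2$ to the $m$-th symmetric power of the space of level one characters of $D_4^{(1)}$, and proved that it lifts the Hasse invariant when $p=2m+3$ is prime. We find all pairs $(m,p)$ for which this form lifts a power of the Hasse invariant. The answer is a condition on the base $p$ digits of the weight. Whenever $p\geq5$ and $p^r$ divides $2m+3$, we prove a congruence modulo $p^{3r}$. For $p=2m+3$ it shows that the form agrees with $E_{p-1}$ modulo $p^2$, and that this modulus is optimal for every $p\geq 13$. We also prove a converse: for any other two-dimensional modular invariant space with nonvanishing Wronskian, the supersingular congruence holds for only finitely many primes.
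\end{abstract}

\subjclass[2020]{11F33, 11F11, 33C05, 17B69}
\maketitle

\section{Introduction and notation}

The characters of a rational conformal field theory satisfy a linear differential equation whose constant term is a modular form, and in some families of examples this form detects supersingular elliptic curves. To be precise, call a finite-dimensional space $V$ of holomorphic functions on the upper half-plane $\mathbb{H}$ {\em modular invariant} if it is stable under the weight zero action of $SL(2,\Z)$ and has a basis $f_1,\dots,f_k$ with $f_i\in q^{h_i}\mathbb{C}[[q]]$, $h_i\in\Q$. Put $D=q\frac{d}{dq}$. Let $W_V$ and $W'_V$ be the Wronskians of $f_1,\dots,f_k$ and of $Df_1,\dots,Df_k$ with respect to $D$, and let $\mathcal W_V$, $\mathcal W'_V$ be their multiples with leading coefficient one. If $\mathcal D_V$ is the monic operator of order $k$ with kernel $V$, then
$$W'_V/W_V=(-1)^k\mathcal D_V(1)$$
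is a meromorphic modular form of weight $2k$.

Milas \cite{M} studied $V={\rm Sym}^m(U)$, the span of all products of $m$ elements of $U$, where $U$ is the two-dimensional space of level one characters of $D_4^{(1)}$. Write
$$N=2m+3,\qquad \F_N=\WC\qquad(3\nmid m);$$
for $3\mid m$ one has $W'_V=0$. The main theorem of \cite{M} expresses $\F_N$ through a generating series of Kaneko and Zagier \cite{KZ}, and shows that for a prime $p\geq5$
\begin{equation}\label{milas}
\F_p\equiv 1\pmod p .
\end{equation}
Equivalently, the divisor polynomial of $\F_p$ reduces to the supersingular polynomial $S_p(x)$. The $\F_N$ are the modular solutions of the Kaneko--Zagier equation; see \cite{BSS} for a recent study of their zeros and of consequences of (\ref{milas}). Milas, Mortenson and Ono \cite{MMO} proved the analogue of (\ref{milas}) for the Andrews--Gordon series. They noticed that in their family it also holds in some weights other than $p-1$, and asked for a complete list (see \cite{Da} for integrality results).

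In this paper we determine how far (\ref{milas}) extends in three directions.

The first is the range of $m$. For every prime $p\geq5$ we show that $\F_N\equiv1\pmod p$ if and only if {\em all base $p$ digits of $N-1$ are $0$ or $p-1$ and, when $p\equiv2\pmod3$, every maximal block of zeros has even length}. The congruence (\ref{milas}) is the case of a single digit.

The second is the modulus. For every $N=pn$ prime to $6$ with $p^r\,\|\,N$, we obtain
$$\F_N(\tau)\equiv\Bigl(\frac{\eta(\tau)^p}{\eta(p\tau)}\Bigr)^{2n}\Bigl(1+\frac53N^2L_p\Bigr)\F_n(p\tau)\pmod{p^{3r}},$$
once both sides are multiplied by the power of $p$ that clears their denominators. The series $L_p$ is given in (\ref{EL}) below. In particular
$$\F_p\equiv E_{p-1}\pmod{p^2},$$
and we prove that this holds modulo $p^3$ only for $p=5,7,11$.

The third is the space $U$. The two-dimensional modular invariant spaces with nonvanishing Wronskian form an infinite family \cite{MMS}, which includes the span of the Rogers--Ramanujan series and that of the level one characters of $A_1^{(1)}$. We prove that the $D_4^{(1)}$ space is the only member for which the analogue of (\ref{milas}) holds for infinitely many primes.

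Several of our tools come from elsewhere. That the Frobenius lift $q\mapsto q^p$ has special properties goes back to Dwork \cite{D1}, and Beukers and Vlasenko \cite{BV}, \cite{Be} used such lifts to study supercongruences for truncated period series. The analytic dependence of a Frobenius structure on its parameters is Dwork's Boyarsky principle \cite{D2}. The effect of an Euler transform on local monodromy is part of Katz's theory of middle convolution \cite{Ka}. We prove directly what we need of each.

Section 2 writes $\F_N$ in hypergeometric form, so that $N$ may vary $p$-adically. Section 3 compares the parameters $n$ and $pn$ (Proposition \ref{frob}). Section 4, which is independent of Section 3, contains the converse (Theorem \ref{converse}). The congruences for $D_4^{(1)}$ are collected and proved in Section 5 (Theorem \ref{main}).

Throughout, $q=e^{2\pi i\tau}$, $\eta$ is the Dedekind function, $E_k$ is the Eisenstein series with constant term one, and $(x)_j=x(x+1)\cdots(x+j-1)$. The bracket $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed statement is true or false. Unless stated otherwise, $p\geq5$ is prime. For a series $f$, $v_p(f)$ is the infimum of the valuations of its coefficients, and $f\equiv g\pmod{p^s}$ means $v_p(f-g)\geq s$. We set
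\begin{equation}\label{EL}
\mathcal E_p=\Bigl(\frac{\eta(\tau)^p}{\eta(p\tau)}\Bigr)^2\in1+pq\Z[[q]],\qquad
L_p=\sum_{d,e\geq1,\ p\nmid d}\frac{e}{d^2}\,q^{de}.
\end{equation}
Let $\vartheta_2=\sum_{l\in\Z}q^{(l+1/2)^2/2}$, $\vartheta_3=\sum_{l\in\Z}q^{l^2/2}$ and $\lambda=\vartheta_2^4/\vartheta_3^4\in16q^{1/2}(1+q^{1/2}\Z[[q^{1/2}]])$. We use the classical identities
\begin{equation}\label{theta}
\begin{gathered}
D\lambda=\tfrac12\lambda(1-\lambda)\vartheta_3^4,\qquad \lambda(1-\lambda)\vartheta_3^{12}=16\eta^{12},\\
E_4=(1-\lambda+\lambda^2)\vartheta_3^8,\qquad \vartheta_3^2={}_2F_1(\tfrac12,\tfrac12;1;\lambda).
\end{gathered}
\end{equation}
A holomorphic modular form $f=\eta^{24t}E_4^\delta E_6^\epsilon\tilde F(j)$, with $\delta\leq2$ and $\epsilon\leq1$, has divisor polynomial $F(f,x)=x^\delta(x-1728)^\epsilon\tilde F(x)$. By a theorem of Deligne, $F(E_{p-1},x)\equiv S_p(x)\pmod p$ (see \cite{KZ}).

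\section{Wronskians and hypergeometric series}

For a complex or $p$-adic parameter $N\notin\{3,6,9,\dots\}$ put
$$H_N(x)={}_2F_1\Bigl(\frac12-\frac N2,\ \frac12-\frac N6;\ 1-\frac N3;\ x\Bigr)=\sum_{j\geq0}c_j(N)x^j,$$
\begin{equation}\label{defF}
\F_N=\vartheta_3^{2N-2}H_N(\lambda),\qquad \Phi_N=\F_N\prod_{l\geq1}(1-q^l)^{-2N}.
\end{equation}
Thus $\F_0=\F_1=1$. The next lemma shows that this agrees with the notation of the introduction.

\begin{lemma}\label{formula}
Let $U$ be the $D_4^{(1)}$ space, which is spanned by $\vartheta_3^4/\eta^4$ and $\vartheta_2^4/\eta^4$. Let $V={\rm Sym}^m(U)$ and $N=2m+3$. If $3\mid m$ then $W'_V=0$. Otherwise
$$W'_V/W_V=2^{-m-1}(-m/3)_{m+1}\,\F_N .$$
\end{lemma}
\pf Put $f=\vartheta_3^4/\eta^4$ and $k=m+1$. The functions $f^m\lambda^i$, $0\leq i\leq m$, form a basis of $V$, so
$$\mathcal D_V=f^m(D\lambda)^k\circ\Bigl(\frac d{d\lambda}\Bigr)^k\circ f^{-m}.$$
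By (\ref{theta}), $f^{-m}$ is a constant multiple of $(\lambda(1-\lambda))^{m/3}$. If $3\mid m$ this is a polynomial of degree less than $k$. If not, apply the Rodrigues formula
$$\Bigl(\frac d{dx}\Bigr)^k(x(1-x))^\alpha=(\alpha+1-k)_k\,(x(1-x))^{\alpha-k}\,{}_2F_1(-k,2\alpha+1-k;\alpha+1-k;x)$$
with $\alpha=m/3$. \epf

If $N$ is a positive integer prime to $6$, then $H_N$ is a polynomial, so $v_p(\F_N)=v_p(\Phi_N)$ is finite.

\begin{lemma}\label{ode}
The series $y=q^{-N/12}\Phi_N$ satisfies
\begin{equation}\label{KZ}
D^2y=\frac{N^2}{144}E_4\,y .
\end{equation}
\end{lemma}
\pf The function $w=(x(1-x))^{-N/6}H_N(x)$ solves the Riemann equation with exponents $\pm N/6$ at $0$ and $1$, and $1/2\pm N/6$ at $\infty$. This equation is
$$\Bigl(x(1-x)\frac d{dx}\Bigr)^2w-\frac{x(1-x)}4\,w=\frac{N^2}{36}(1-x+x^2)\,w .$$
For $x=\lambda$, the operator on the left has leading term $4\vartheta_3^{-8}D^2$ and kills $H_0(\lambda)=\vartheta_3^2$ and $H_0(1-\lambda)=-i\tau\vartheta_3^2$. Hence it equals $4\vartheta_3^{-6}\circ D^2\circ\vartheta_3^{-2}$. Since $y$ is a constant multiple of $\vartheta_3^{-2}w$, this gives (\ref{KZ}) for complex $N$. The coefficients of $\Phi_N$ lie in $\Q(N)$, so the $p$-adic case follows. \epf

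Equation (\ref{KZ}) is the normal form of the Kaneko--Zagier equation (cf. \cite{BSS}). It shows that $\Phi_N=\sum e_lq^l$ involves only integral powers of $q$, and that
\begin{equation}\label{rec}
e_0=1,\qquad l\Bigl(l-\frac N6\Bigr)e_l=\frac53N^2\sum_{i=1}^l\sigma_3(i)\,e_{l-i}.
\end{equation}
We record two consequences. First,
\begin{equation}\label{first}
\F_N=1+\frac{12N(N-1)}{6-N}\,q+\cdots .
\end{equation}
Second, expanding each coefficient at $N=0$ gives $\Phi_N=1+u_2N^2+u_3N^3+O(N^4)$, where
\begin{equation}\label{u}
u_2=\frac53\sum_{l\geq1}\frac{\sigma_3(l)}{l^2}q^l,\qquad u_3=\frac5{18}\sum_{l\geq1}\frac{\sigma_3(l)}{l^3}q^l .
\end{equation}

\section{A Frobenius relation}

Let $\Gamma_p:\Z_p\to\Z_p^\times$ be Morita's gamma function \cite[Ch.~7]{Ro}. It satisfies $\Gamma_p(0)=1$, its value modulo $p$ depends only on the argument modulo $p$, and $\Gamma_p(x+1)/\Gamma_p(x)$ is $-x$ for a unit $x$ and $-1$ otherwise. Let $x=py-e$ with $y\in\Z_p$ and $0\leq e<p$. Separating the factors divisible by $p$, we get for $0\leq i<p$ and $j\geq0$
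\begin{equation}\label{poch}
(x)_{i+pj}=(-1)^{i+pj}\,\frac{\Gamma_p(x+i+pj)}{\Gamma_p(x)}\;p^j(y)_j\,\bigl(p(y+j)\bigr)^{[i>e]} .
\end{equation}

Put $R=\Z_p[[q^{1/2}]]$, and write $f^\sigma$ for the result of substituting $q^{p/2}$ for $q^{1/2}$ in $f$. Let $R\langle n,j\rangle$ be the ring of power series in $n,j$ whose coefficients lie in $R$ and tend to zero $p$-adically. Define $R\langle n\rangle$ likewise. We work in the subring
$$\T=R[pn,pj]+p^3R\langle n,j\rangle ,$$
in which the terms of total degree $d$ are divisible by $p^{\min(d,3)}$. Since $v_p(p^\nu/\nu!)\geq3$ for $\nu\geq3$, we have
\begin{equation}\label{exp}
\exp Z\in\T^\times\quad\mbox{for all } Z\in\T\cap pR\langle n,j\rangle .
\end{equation}

\begin{lemma}\label{gamma}
For $x,\alpha,\beta\in\Z_p$, the function $\Gamma_p(x+p\alpha n+p\beta j)$ of $(n,j)\in\Z_p^2$ is given by a unit of $\T$.
\end{lemma}
\pf Let $s_d=\sum_{l=1}^{p-1}l^{-d}$, and let $P_d$ be the polynomial with $P_d(y)=\sum_{0\leq t<y}t^d$. For an integer $y\geq0$,
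$$\Gamma_p(py)=(-(p-1)!)^y\prod_{0\leq t<y}\ \prod_{l=1}^{p-1}\Bigl(1+\frac{pt}l\Bigr)=\exp Z(y),$$
$$Z(y)=y\log(-(p-1)!)+\sum_{d\geq1}\frac{(-1)^{d-1}p^d}{d}\,s_dP_d(y).$$
Here $\log(-(p-1)!)$, $s_1$ and $s_2$ are divisible by $p$. The polynomials $P_1,P_2,P_3$ and $30P_4$ are $p$-integral, and so is $p(d+1)P_d$ for every $d$, by the von Staudt theorem. Hence the terms with $d\geq2$ are divisible by $p^3$ and tend to zero, and the others belong to $py\,\Z_p[py]$. By continuity the formula holds for all $y\in\Z_p$.

Now write $x=py_0+e$ with $0\leq e<p$, and take $y=y_0+\alpha n+\beta j$. Then $\Gamma_p(py)\in\T^\times$ by (\ref{exp}). Finally $\Gamma_p(py+e)=\pm\Gamma_p(py)\prod_{0<l<e}(py+l)$, and each $py+l$ is a unit of $\T$. \epf

Put $\Psi_n=(D-\frac n{12})\Phi_n$. Lemma \ref{ode} says that $(D-\frac n{12})\Psi_n=\frac{n^2}{144}E_4\Phi_n$.

\begin{proposition}\label{frob}
There are series
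$$\mathcal A\in1+\tfrac53p^2n^2L_p+p^3n^3R\langle n\rangle,\qquad \mathcal B\in p^3n^2R\langle n\rangle$$
such that for every $n\in\Z_p\setminus\{3,6,9,\dots\}$
\begin{equation}\label{AB}
\Phi_{pn}=\mathcal A\,\Phi_n^\sigma+\mathcal B\,\Psi_n^\sigma .
\end{equation}
\end{proposition}
\pf We first obtain (\ref{AB}) with weaker bounds, and then compute the lowest terms in $n$.

Apply (\ref{poch}) to the four Pochhammer symbols in $c_{i+pj}(pn)$, including the factorial. For the two upper parameters $e=(p-1)/2$, and for the two lower ones $e=p-1$. In each case $y$ is the corresponding parameter of $H_n$. The signs and the powers $p^j$ cancel, so Lemma \ref{gamma} gives
$$c_{i+pj}(pn)=G_i(n,j)\,c_j(n)\quad\mbox{with } G_i\in\T\qquad(0\leq i<p).$$
Write $\Phi_n=K_nH_n(\lambda)$, where $K_n=\vartheta_3^{-2}\omega^n$ and $\omega=\vartheta_3^2\prod_l(1-q^l)^{-2}$. Both $\lambda^p/\lambda^\sigma$ and $\omega^p/\omega^\sigma$ lie in $1+pR$. By (\ref{exp}), the series
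$$G(n,j)=\Bigl(\frac{\vartheta_3^\sigma}{\vartheta_3}\Bigr)^2\Bigl(\frac{\omega^p}{\omega^\sigma}\Bigr)^n\Bigl(\frac{\lambda^p}{\lambda^\sigma}\Bigr)^j\sum_{i=0}^{p-1}\lambda^iG_i(n,j)=\sum_{d,e\geq0}G_{d,e}\,n^dj^e$$
belongs to $\T$. With $\delta=\lambda\frac d{d\lambda}$ we therefore have
\begin{equation}\label{Gsum}
\Phi_{pn}=K_n^\sigma\sum_{j\geq0}G(n,j)\,c_j(n)(\lambda^\sigma)^j=\sum_{d,e}G_{d,e}\,n^d\bigl(K_n\delta^eH_n(\lambda)\bigr)^\sigma .
\end{equation}
The rearrangement is valid because each power of $q$ involves only finitely many $j$.

We have $K_n\circ\delta\circ K_n^{-1}=u(D-\frac n{12})+v$, with $u=\lambda/D\lambda\in R$ and $v\in R+nR$. Hence $K_n\delta^eH_n(\lambda)=a_e\Phi_n+b_e\Psi_n$, where $a_0=1$, $b_0=0$ and
$$a_{e+1}=uDa_e+va_e+\tfrac{n^2}{144}uE_4b_e,\qquad b_{e+1}=ua_e+uDb_e+vb_e .$$
By induction $a_e,b_e\in R[n]$, with $\deg a_e\leq e$ and $\deg b_e\leq e-1$. Inserting this in (\ref{Gsum}) gives (\ref{AB}) with $\mathcal A=\sum A_dn^d$ and $\mathcal B=\sum B_dn^d$ in $R\langle n\rangle$, where
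$$A_d\in p^{\min(d,3)}R,\qquad B_d\in p^{\min(d+1,3)}R .$$

It remains to find $A_0,A_1,A_2,B_0,B_1$. Each $q$-coefficient of (\ref{AB}) is an identity between functions of $n$ that are analytic near $0$, so we may compare Taylor coefficients. By (\ref{u}), $\Psi_n=-\frac n{12}+n^2Du_2+O(n^3)$, and
\begin{equation}\label{bounded}
p^2u_2-u_2^\sigma=\frac53p^2L_p,\qquad p^3u_3-u_3^\sigma=\frac5{18}p^3\sum_{d,e\geq1,\ p\nmid d}\frac{q^{de}}{d^3}
\end{equation}
both lie in $R$. On the other hand $(Du_2)^\sigma=\frac53\sum\sigma_3(l)l^{-1}q^{pl}$ converges on the open unit disc and has unbounded coefficients. The norms $|\sum f_lq^l|_\rho=\max|f_l|_p\rho^l$, $\rho<1$, are multiplicative. Letting $\rho\to1$, we see that
\begin{equation}\label{unb}
B\in R\ \mbox{ and }\ B\,(Du_2)^\sigma\in R\quad\Longrightarrow\quad B=0 .
\end{equation}
The coefficients of $n^0,n^1,n^2$ in (\ref{AB}) give
$$A_0=1,\qquad A_1=\frac{B_0}{12},\qquad p^2u_2-u_2^\sigma=A_2-\frac{B_1}{12}+B_0(Du_2)^\sigma .$$
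So $B_0=A_1=0$ by (\ref{bounded}) and (\ref{unb}). The coefficient of $n^3$ now reads
$$p^3u_3-u_3^\sigma=A_3-\frac{B_2}{12}+B_1(Du_2)^\sigma .$$
Thus $B_1=0$ for the same reason, and $A_2=\frac53p^2L_p$. \epf

\section{Symmetric powers of other two-dimensional spaces}

Let $U$ be a two-dimensional modular invariant space such that $W_U$ has no zero in $\mathbb H$. Then $\mathcal W_U=\eta^4$, and $W'_V/W_V$ is holomorphic for all $V={\rm Sym}^m(U)$ \cite[Section 3]{M}. As in \cite{MMS}, the space $\eta^{-2}U$ has constant Wronskian, so it is the solution space of $D^2y=Py$ for a holomorphic modular form $P$ of weight four. Thus $P=\frac{h^2}4E_4$, and $\eta^{-2}U$ has a basis
$$y_\pm=q^{\pm h/2}\sum_{l\geq0}e_l^\pm q^l,\qquad h=\frac ab,$$
with coprime positive integers $a,b$. The $e^\pm_l$ satisfy (\ref{rec}) with $N=\mp6h$, and $y_+=q^{h/2}\Phi_{-6h}$. The $D_4^{(1)}$ space is the one with $h=1/2$.

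The function $t=y_+/y_-:\mathbb H\to\mathbb P^1$ satisfies $Dt=h/y_-^2$ and is locally injective. It is equivariant for a homomorphism $\rho:PSL(2,\Z)\to PGL(2,\mathbb C)$, and $T:\tau\mapsto\tau+1$ acts by $t\mapsto e^{2\pi ih}t$. We have $b\geq2$. Otherwise $\rho$ would be trivial, since the conjugates of $T$ generate $PSL(2,\Z)$, and $t$ would not be injective near $\tau=i$.

\begin{theorem}\label{converse}
Let $U$ be a two-dimensional modular invariant space with nonvanishing Wronskian. Suppose that for infinitely many primes $p=2m+3$ the space $V={\rm Sym}^m(U)$ satisfies $W'_V\neq0$ and
$$\WC\equiv1\pmod p,\quad\mbox{that is,}\quad F(\WC,x)\equiv S_p(x)\pmod p .$$
Then $U$ is the space of level one characters of $D_4^{(1)}$.
\end{theorem}

We first turn the congruences into an identity in characteristic zero. Put
$$Y=y_+y_-,\qquad Q=t^{1/h}=q+\cdots,\qquad \xi=\frac b{8a},$$
and define rational numbers $g_j,\tilde g_j$ by
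$$Y^{3/4}\eta^3=\sum_{j\geq0}g_jQ^{j+1/8},\qquad Y^{1/4}\eta^3=\sum_{j\geq0}\tilde g_jQ^{j+1/8}.$$

\begin{lemma}\label{euler}
Under the hypothesis of Theorem \ref{converse}, for all $j\geq0$,
\begin{equation}\label{key}
\tilde g_{aj}=\frac{(\xi+\frac14)_{bj}}{(\xi+\frac34)_{bj}}\;g_{aj}.
\end{equation}
\end{lemma}
\pf The functions $\eta^{2m}Y^{m/2}Q^{(i-m/2)h}$, $0\leq i\leq m$, form a basis of $V$, and $Q\frac d{dQ}=YD$. Therefore
$$\mathcal D_V=\eta^{2m}Y^{-1-m/2}\circ I\Bigl(Q\frac d{dQ}\Bigr)\circ Y^{-m/2}\eta^{-2m},\qquad I(s)=h^{m+1}\Bigl(\frac sh-\frac m2\Bigr)_{m+1}.$$
Write
$$Y^{-m/2}\eta^{-2m}=\sum_j g_j(m)Q^{j-m/12},\qquad Y^{1+m/2}\eta^{-2m}=\sum_j\tilde g_j(m)Q^{j-m/12}.$$
Then $g_j(m),\tilde g_j(m)\in\Q[m]$, and their values at $m=-3/2$ are $g_j,\tilde g_j$. With $I_j=I(j-m/12)$ we get
$$\mathcal D_V(1)\sum_j\tilde g_j(m)Q^j=\sum_jI_j\,g_j(m)Q^j .$$
Fix $j$, and let $p$ be a large prime for which the congruence holds. The constant term $I_0$ of $\mathcal D_V(1)$ is then nonzero and $\mathcal D_V(1)/I_0\equiv1$. So $\tilde g_{aj}(m)\equiv(I_{aj}/I_0)\,g_{aj}(m)\pmod p$. Moreover
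$$\frac{I_{aj}}{I_0}=\frac{(z+bj)_{m+1}}{(z)_{m+1}}=\frac{(z+m+1)_{bj}}{(z)_{bj}},\qquad z=-\frac m{12h}-\frac m2 .$$
As $m\equiv-3/2\pmod p$, we have $z\equiv\xi+\frac34$ and $z+m+1\equiv\xi+\frac14$. In particular $(z)_{bj}$ is a unit for large $p$. Hence (\ref{key}) holds modulo infinitely many primes, and so it holds in $\Q$. \epf

\noindent{\em Proof of Theorem \ref{converse}:} We show that (\ref{key}) forces $(a,b)=(1,2)$. Note that $4\xi\notin\Z$ when $a\geq2$.

\smallskip
\noindent{\em Case 1: $a=1$.} By (\ref{rec}), $Y=1+cq+\cdots$ and $Q=q-cq^2+\cdots$ with $c=120/(b^2-1)$. Hence
$$g_1=-3+\frac78c=-3\,\frac{b^2-36}{b^2-1},\qquad \tilde g_1=-3+\frac38c=-3\,\frac{b^2-16}{b^2-1}.$$
So (\ref{key}) gives $b^2-16=\gamma\,(b^2-36)$, where $\gamma=(\frac{b+2}8)_b/(\frac{b+6}8)_b$ lies strictly between $0$ and $1$. This is impossible for $b\geq4$. For $b=3$ it fails because $\gamma=91/255\neq7/27$. Thus $b=2$.

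\smallskip
\noindent{\em Case 2: $a\geq2$ and $b\geq6$.} By Dirichlet's theorem there are arbitrarily large primes $\ell=bJ+a$. Then $\ell>6J$ and $h\equiv-J\pmod\ell$. We test (\ref{key}) for $j=J$ at the prime $\ell$.

We first claim that $v_\ell(e_J^+)=-1$. Consider $H_{-6h}={}_2F_1(\frac12+3h,\frac12+h;1+2h;x)$ up to degree $2J$. Twice each numerator factor is congruent to an odd integer of absolute value less than $6J$, so it is a unit. The denominator factors are units too, except for the last one, $2h+2J=2\ell/b$. Since $\Phi_{-6h}/H_{-6h}(\lambda)$ is a unit of $\Z_\ell[[q^{1/2}]]$, the claim follows.

Next, (\ref{rec}) gives $v_\ell(e_l^\pm)\geq-\sum_{i=1}^lv_\ell(i(i\pm h))$. For $i\leq aJ$ each summand is $0$ or $1$, because $0<|bi\pm a|<\ell^2$. It is $1$ for $i=J,\ell,\ell+J,2\ell,\dots$ with the upper sign, and for $i=\ell-J,\ell,2\ell-J,\dots$ with the lower sign. Apart from $i=J$, the $\nu$-th index in either list exceeds $\nu J$. Hence
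$$v_\ell(e^\pm_l)>-l/J\qquad(1\leq l\leq aJ),$$
with the single exception of $e_J^+$.

Choose $\pi$ with $\pi^J=\ell$, replace $q$ and $Q$ by $\pi q$ and $\pi Q$, and compute modulo $\pi$ and modulo terms of degree greater than $aJ$. Put $c=\ell e_J^+$, which is a unit, and let $u=cq^J$, $w=cQ^J$. Then $Y\equiv1+u$ and $Q/q\equiv(1+u)^{1/h}$. Exponents of $1+u$ matter only modulo $\ell$, since $u^{a+1}\equiv0$ and $a<\ell$. Therefore $w\equiv u(1+u)^{J/h}\equiv u/(1+u)$, and
$$Y^\kappa\,(q/Q)^{1/8}\,(q^{-1/8}\eta^3)\equiv(1+u)^{\kappa-\xi}\equiv(1-w)^{\xi-\kappa}\qquad(\kappa=\tfrac14,\tfrac34).$$
The coefficient of $w^a$ is $(\kappa-\xi)_a/a!$, a nonzero rational number independent of $\ell$. So for large $\ell$ we have $g_{aJ}\neq0$ and
\begin{equation}\label{side1}
\frac{\tilde g_{aJ}}{g_{aJ}}\in\frac{(\frac14-\xi)_a}{(\frac34-\xi)_a}\,(1+\ell\Z_\ell).
\end{equation}

Now put $z_1=\xi+\frac14$ and $z_2=\xi+\frac34$. Let $\ell z_i^*$ be the unique factor of $(z_i)_\ell$ divisible by $\ell$. We have $(z_i)_{bJ}=(z_i)_\ell/(z_i+\ell-a)_a$ and $(z_i+\ell-a)_a\equiv(-1)^a(1-z_i)_a$, whence
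\begin{equation}\label{side2}
\frac{(z_1)_{bJ}}{(z_2)_{bJ}}\in\frac{z_1^*}{z_2^*}\cdot\frac{(\frac14-\xi)_a}{(\frac34-\xi)_a}\,(1+\ell\Z_\ell).
\end{equation}
By (\ref{key}), (\ref{side1}) and (\ref{side2}), $z_1^*\equiv z_2^*\pmod\ell$. But $2\ell(z_2^*-z_1^*)$ is an odd multiple of $\ell$ of absolute value less than $2\ell$. So $z_2^*-z_1^*=\pm\frac12$, a contradiction.

\smallskip
\noindent{\em Case 3: $a\geq2$ and $2\leq b\leq5$.} Since $\rho(T)$ has order $b$, the map $\rho$ factors through the triangle group $(2,3,b)$, which is $S_3$, $A_4$, $S_4$ or $A_5$. Its kernel $\Lambda$ has finite index, and it acts freely on $\mathbb H$ because $t$ is locally injective. Let $X$ be the compactification of $\Lambda\backslash\mathbb H$. The map $t:X\to\mathbb P^1$ is unramified away from the cusps and has a zero of order $a$ at $i\infty$.

No other cusp lies over $0$. Indeed, the stabilizer of $0$ in the image of $\rho$ is cyclic and contains $\rho(T)$. The triangle group has no element of order at least $2b$, so this stabilizer is generated by $\rho(T)$.

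Let $C\subset\mathbb P^1$ consist of $\infty$ and the images of the cusps, and put $X^\circ=X\setminus t^{-1}(C)$. For $\kappa\in\{\frac34,\frac14\}$ consider
$$\psi_\kappa=t^{-\kappa}Y^\kappa\eta^3=h^\kappa(Dt)^{-\kappa}\eta^3 .$$
Its eighth power is a meromorphic modular form for $\Lambda$ of weight $12-16\kappa$, with no zeros or poles over $X^\circ$. Hence $\psi_{3/4}$ spans a local system $\mathcal L_{3/4}$ of rank one on $X^\circ$ with finite monodromy. Likewise $\psi_{1/4}$ and $\tau\psi_{1/4}$ span a local system $\mathcal L_{1/4}$ of rank two. The latter is irreducible, since its projective monodromy group is $\Lambda$, and its monodromy at $i\infty$ is a single Jordan block.

Let $M_\kappa=t_*\mathcal L_\kappa$, viewed as a representation of $\pi_1(\mathbb P^1\setminus C)$. It is induced from an irreducible representation of a subgroup of finite index, so it is semisimple. In its monodromy around $0$, the points of $t^{-1}(0)$ other than $i\infty$ contribute the identity. The cusp $i\infty$ contributes $a$ Jordan blocks of size ${\rm rank}\,\mathcal L_\kappa$, with the distinct eigenvalues $e^{2\pi i(\xi-\kappa+\nu/a)}$, $0\leq\nu<a$. So the eigenvalue $\zeta_\kappa=e^{2\pi i(\xi-\kappa)}\neq1$ occurs in exactly one block.

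The series
$$\phi_{3/4}=\sum_{j\geq0}g_{aj}\,t^{\xi-3/4+bj},\qquad \phi_{1/4}=\sum_{j\geq0}\tilde g_{aj}\,t^{\xi-1/4+bj}$$
are linear combinations of the $a$ branches of $\psi_{3/4}$ and of $\psi_{1/4}$, respectively, that meet at $i\infty$. Thus $\phi_\kappa$ lies in the image of the equivariant map from $M_\kappa$ to germs of functions of $t$ given by summing over the sheets. The span $M'_\kappa$ of all analytic continuations of $\phi_\kappa$ is therefore a subquotient of $M_\kappa$, and so is isomorphic to a direct summand. It contains the $\zeta_\kappa$-eigenvector $\phi_\kappa\neq0$, and a Jordan block is indecomposable. We conclude that
\begin{equation}\label{mult}
\zeta_{3/4}\mbox{ has multiplicity one on }M'_{3/4},\qquad \zeta_{1/4}\mbox{ has multiplicity two on }M'_{1/4}.
\end{equation}

As $\phi_{3/4}$ is algebraic, $M'_{3/4}$ is the solution space of a Fuchsian operator $\sum_{l=0}^Lt^lP_l(t\frac d{dt})$, with polynomials $P_l$ of degree at most $\deg P_0$. By (\ref{mult}), $P_0$ has exactly one root in $\xi-\frac34+\Z$, counted with multiplicity. For $s$ in this coset, let $f_s$ be the coefficient of $t^s$ in $\phi_{3/4}$, and $\tilde f_s$ that of $t^{s+1/2}$ in $\phi_{1/4}$. Then (\ref{key}) says that $\tilde f_s$ is a fixed nonzero multiple of $f_s\,\Gamma(s+1)/\Gamma(s+\frac32)$. So the recursion $\sum_lP_l(s-l)f_{s-l}=0$ becomes
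$$\sum_{l=0}^LP_l(s-l)\,(s-l+1)_l\,(s-L+\tfrac32)_{L-l}\,\tilde f_{s-l}=0 .$$
Hence $\phi_{1/4}$, and with it all of $M'_{1/4}$, is killed by an operator with polynomial coefficients that is regular singular at $0$, with indicial polynomial $P_0(z-\frac12)\,z(z-1)\cdots(z-L+1)$. This polynomial has only one root in $\xi-\frac14+\Z$, which contradicts (\ref{mult}). \epf

\begin{remark}
It matters that modular invariant spaces contain no logarithms. The span of $\eta^2$ and $\tau\eta^2$, which corresponds to $h=0$, has $\mathcal D_V(1)=\eta^{2m}D^{m+1}\eta^{-2m}$. For $p=2m+3$ this is congruent to $\eta^{-3}D^{(p-1)/2}\eta^3$. By Jacobi's formula $\eta^3=\sum_{l\geq0}(-1)^l(2l+1)q^{(2l+1)^2/8}$, the latter is congruent to the constant $\left(\frac2p\right)$.
\end{remark}

\section{Congruences for the level one characters of $D_4^{(1)}$}

We return to the $D_4^{(1)}$ space $U$ and prove our main result.

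\begin{theorem}\label{main}
Let $p\geq5$ be prime and let $m\geq1$ with $3\nmid m$. Put $V={\rm Sym}^m(U)$, $N=2m+3$ and $\F_N=\WC$, and recall that $\F_1=1$.
\begin{itemize}
\item[(i)] Suppose that $N=pn$, and let $r=v_p(N)$ and $\mu=v_p(\F_n)$. Then $v_p(\F_N)=\mu$ and
$$\F_N(\tau)\equiv\mathcal E_p^{\,n}\Bigl(1+\frac53N^2L_p\Bigr)\F_n(p\tau)\pmod{p^{3r+\mu}}.$$
In particular $\F_N(\tau)\equiv\mathcal E_p^{\,n}\F_n(p\tau)\pmod{p^{2r+\mu}}$, and for $p\geq7$ the exponent $2r+\mu$ is exact.
\item[(ii)] We have
$$\F_p\equiv E_{p-1}\quad\mbox{and}\quad F(\F_p,x)\equiv F(E_{p-1},x)\pmod{p^2}.$$
These congruences hold modulo $p^3$ if and only if $p\in\{5,7,11\}$.
\item[(iii)] We have $\F_N\equiv1\pmod p$ if and only if every base $p$ digit of $2m+2$ is $0$ or $p-1$, and the length $s$ of every maximal block of zeros satisfies $p^s\equiv1\pmod3$. In that case $\F_N\equiv E_{p-1}^{(2m+2)/(p-1)}\pmod p$, and the roots of $F(\F_N,x)$ modulo $p$ are exactly the supersingular $j$-invariants.
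\end{itemize}
\end{theorem}

\pf (i) Along with the assertion we prove that
\begin{equation}\label{psi}
v_p(\Psi_n)\geq v_p(n)+v_p(\Phi_n)
\end{equation}
for every positive integer $n$ prime to $6$, by induction on $v_p(n)$. If $p\nmid n$ this is clear. Assume it for $n$, and let $N=pn$. In Proposition \ref{frob} we then have
$$v_p(\mathcal B\Psi_n^\sigma)\geq3+3v_p(n)+\mu=3r+\mu,$$
so that
$$\Phi_N\equiv\Bigl(1+\frac53N^2L_p\Bigr)\Phi_n^\sigma\pmod{p^{3r+\mu}}.$$
This gives $v_p(\Phi_N)=\mu$, and multiplying by $\prod_l(1-q^l)^{2N}$ gives the stated congruence. Applying $D-\frac N{12}$ gives $\Psi_N\equiv p\Psi_n^\sigma\pmod{p^{2r+\mu}}$, which proves (\ref{psi}) for $N$. The exponent $2r+\mu$ is exact for $p\geq7$ because $L_p/q$ is a unit of $\Z_p[[q]]$.

\smallskip
(ii) We have $\mathcal E_p=\exp(-2pS)$, where $S=\sum_{d,e\geq1,\,p\nmid d}q^{de}/d$. So (i) with $n=1$ gives
\begin{equation}\label{p3}
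\F_p\equiv1-2pS+2p^2\Bigl(S^2+\frac56L_p\Bigr)\pmod{p^3}.
\end{equation}
By the von Staudt theorem, $p$ times the $(p-1)$-st Bernoulli number is $\equiv-1\pmod p$. Therefore
$$E_{p-1}\equiv1-2p\sum_{l\geq1}\sigma_{p-2}(l)q^l\equiv1-2pS\equiv\F_p\pmod{p^2}.$$
The forms $\eta^{24t}E_4^\delta E_6^\epsilon j^i$, $0\leq i\leq t$, are an integral unitriangular basis. So two forms of the same weight are congruent modulo $p^s$ exactly when their divisor polynomials are.

For $p=5,7,11$ the space of forms of weight $p-1$ is one-dimensional, and $\F_p=E_{p-1}$. Let $p\geq13$ and write $\F_p=\sum\alpha_lq^l$. We have
$$S=q+\tfrac32q^2+\tfrac43q^3+\tfrac74q^4+\cdots,\qquad S^2+\tfrac56L_p=\tfrac56q+\tfrac{23}8q^2+\tfrac{151}{27}q^3+\tfrac{279}{32}q^4+\cdots .$$
By (\ref{p3}), the ratios $\beta_l=\alpha_l/\alpha_1$ satisfy
$$\beta_2\equiv\frac32-\frac{13}8p,\qquad \beta_4\equiv\frac74-\frac{697}{96}p\pmod{p^2},$$
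and hence
$$\beta_2^2-\beta_2+1-\beta_4\equiv\frac{5\cdot7\cdot11}{96}\,p\not\equiv0\pmod{p^2}.$$
For $E_{p-1}$ the ratios are $\sigma_{p-2}(2)$ and $\sigma_{p-2}(4)$, and the same expression is zero. Since $v_p(\alpha_1)=1$, it follows that $\F_p\not\equiv E_{p-1}\pmod{p^3}$.

\smallskip
(iii) Let $\Sigma$ be the set of integers $w\geq0$ such that $w+1$ is prime to $6$ and $\F_{w+1}\equiv1\pmod p$. It contains $0$. By (\ref{first}), the last digit of any $w\in\Sigma$ is $0$ or $p-1$. By (i),
$$pw+p-1\in\Sigma\iff w\in\Sigma .$$
The description of $\Sigma$ thus follows, by induction on the number of digits, from the next statement.

\smallskip
\noindent{\em Claim:} Let $w=Pw'$ with $P=p^s$, $s\geq1$ and $p\nmid w'$. Then $w\in\Sigma$ if and only if $P\equiv1\pmod3$ and $w'\in\Sigma$.
\smallskip

Either condition implies that $w+1$ is prime to $6$, so we assume this. Since $R=\Z_p[[\lambda]]$ and $\vartheta_3^2=H_0(\lambda)$, formula (\ref{defF}) shows that $w\in\Sigma$ is equivalent to $H_{w+1}\equiv H_0^{-w}\pmod p$, that is, to
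\begin{equation}\label{crit}
H_{w+1}(x)\equiv H_0(x^P)^{-w'}\pmod p .
\end{equation}
Put $\varepsilon=\frac13$ if $P\equiv1\pmod3$ and $\varepsilon=\frac23$ otherwise. We compare
\begin{align*}
H_{w+1}(x)&={}_2F_1\Bigl(-\frac w2,\ \frac13-\frac w6;\ \frac23-\frac w3;\ x\Bigr)=\sum c_Jx^J,\\
K(x)&={}_2F_1\Bigl(-\frac{w'}2,\ \varepsilon-\frac{w'}6;\ 1-\varepsilon-\frac{w'}3;\ x\Bigr)=\sum c'_jx^j .
\end{align*}
Each parameter of $H_{w+1}$, including the $1$ in $J!=(1)_J$, has the form $Py-e$, where $y$ is the corresponding parameter of $K$ and $e$ is an integer with $0\leq e<P$. Applying (\ref{poch}) $s$ times with $i=0$ gives
\begin{equation}\label{sub}
c_{Pj}\in c'_j\,(1+p\Z_p)\qquad(j\geq0).
\end{equation}

Suppose that $w\in\Sigma$. Then $K\equiv H_0^{-w'}\pmod p$ by (\ref{crit}) and (\ref{sub}). If $\varepsilon=\frac23$, the coefficients of $x$ give
$$-\frac{w'(4-w')}{4(1-w')}\equiv-\frac{w'}4\pmod p,$$
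so $p\mid3w'$, which is false. Hence $\varepsilon=\frac13$. But then $K=H_{w'+1}$, and $w'\in\Sigma$.

Conversely, suppose that $\varepsilon=\frac13$ and $w'\in\Sigma$. Then $K\equiv H_0^{-w'}$, and in particular all $c'_j$ lie in $\Z_p$. By (\ref{crit}) and (\ref{sub}) it suffices to show that $v_p(c_J)\geq1$ for $J=i+Pj$ with $0<i<P$. Write $i_t,e_t$ for the least nonnegative residues of $i,e$ modulo $p^t$. Counting the factors divisible by each $p^t$, we find
$$v_p\bigl((Py-e)_J\bigr)=\sum_{t=1}^s\Bigl(\Bigl\lfloor\frac J{p^t}\Bigr\rfloor+[i_t>e_t]\Bigr)+v_p\bigl((y)_{j+[i>e]}\bigr).$$
For the parameters $-\frac w2$, $\frac13-\frac w6$, $\frac23-\frac w3$ and $1$, the values of $e$ are $0$, $e'=\frac{P-1}3$, $e''=\frac{2(P-1)}3$ and $P-1$. Therefore
$$v_p(c_J)=\sum_{t=1}^s\bigl([i_t>0]+[i_t>e'_t]-[i_t>e''_t]\bigr)+v_p\left(\frac{(-\frac{w'}2)_{j+1}\,(\frac13-\frac{w'}6)_{j+[i>e']}}{j!\,(\frac23-\frac{w'}3)_{j+[i>e'']}}\right).$$
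Every term of the sum is nonnegative. The term $t=s$ is positive, because $i>0$ and $e'<e''$. The last fraction is a $\Z_p$-multiple of $c'_j$ if $i\leq e''$, and it equals $(j+1)c'_{j+1}$ if $i>e''$. So $v_p(c_J)\geq1$, and the claim is proved.

Finally, if $w=N-1\in\Sigma$ then $p-1$ divides $w$. The forms $\F_N$ and $E_{p-1}^{w/(p-1)}$ have the same weight and are both congruent to $1$. So their divisor polynomials are congruent, and Deligne's theorem identifies the roots. \epf

\begin{remark}
For $p=7$, part (iii) gives the weights $6,42,48,294,300,336,342,\dots$. For instance ${\rm Sym}^{20}(U)$ yields $\F_{43}\equiv E_6^7\pmod 7$, although $7\nmid43$. For $p=5$ the weights are $4,24,100,124,504,600,624,\dots$. Only the first entry of each list is covered by (\ref{milas}).
\end{remark}

\begin{remark}
At the primes $2$ and $3$ there is no condition: $\F_N\equiv1\pmod{24}$ whenever $3\nmid m$. Indeed, $c_j(N)=(-1)^j\binom{m+1}j(z)_j/(2z)_j$ with $z=-m/3$. Since $v_2(c_j(N))\geq-\lceil j/2\rceil$ and $16\mid\lambda$, we get $\F_N\equiv\vartheta_3^{4m+4}\equiv1\pmod8$. Since $(z)_j/(2z)_j\equiv(-1)^j\pmod3$, we get $\F_N\equiv(\vartheta_3^4+\vartheta_2^4)^{m+1}\equiv1\pmod3$. So the pairs $(m,p)$ with $\F_N\equiv1\pmod p$ are determined for all primes.
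\end{remark}

\begin{remark}
Theorem \ref{converse} does not list the finitely many exceptional primes of a given space. Some do occur, since every form of weight $p-1$ is a multiple of $E_{p-1}$ for $p=5,7,11$. We do not know whether they are bounded independently of $U$ once the primes with $h\equiv0,\pm\frac12\pmod p$ are set aside.
\end{remark}

\end{document}
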